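\documentclass[11pt,oneside]{article}

\usepackage{palatino}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\fh}{f_{\mathrm h}}
\newcommand{\fg}{f_{\mathrm g}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\LARGE\bf Fictitious Play in Markov Games with Multiple Controllers:\\ A Sharp Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
In two-timescale fictitious play for Markov games (MGs), every player best responds to empirical beliefs and keeps her own estimate of the $Q$-function. This dynamic is known to converge in identical-interest MGs when a single player controls the state transitions. We determine how far that guarantee extends. Let $c$ be the number of players who can affect the transitions and let $\gamma$ be the discount factor. We show that the dynamic approaches the set of stationary Nash equilibria in every identical-interest MG with these parameters if and only if $(c-1)\gamma\le 1$. Thus it always converges with two controllers, while with three controllers convergence is guaranteed exactly when $\gamma\le 1/2$. The convergence result allows any number of further players, different initial estimates, and step sizes that are not square-summable. It assumes that the ratio of the two step sizes has bounded variation, and even this is unnecessary with two players or with turn-based controllers. Above the threshold, we construct games in which no limit point of the beliefs is an equilibrium, although all players start from uniform beliefs and the zero $Q$-function.

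\section{Introduction}

Markov games (MGs) \citep{Sh53} describe players whose joint action determines both a current payoff and the next state. When all players receive the same payoff, they are the basic model of cooperative multi-agent reinforcement learning. One would like to know whether players who merely adapt to one another end up at a Nash equilibrium (NE). For a repeated strategic-form game with identical interests the answer is positive, since fictitious play approaches the set of equilibria \citep{MS96}. Such games are said to have the \emph{fictitious-play-property} (FPP).

\citet{SPO} extended fictitious play to MGs. Each player maintains her own $Q$-function and updates it slowly, using the value of her own best response. This uncoupled dynamic converges in two-player zero-sum MGs. In identical-interest MGs it meets a difficulty. Away from equilibrium the players' best responses have different values, so their $Q$-functions differ, and the stage games they actually play need not have identical interests.

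\citet{SZO} proved convergence when a single player controls the transitions. In that case the disagreement does not affect anyone's incentives. With several controllers it does: disagreement can make the play cycle, and cycling can create more disagreement. This raises the following question.
\begin{center}
\emph{For which numbers of controllers and which discount factors does fictitious play with independent $Q$-updates converge in identical-interest Markov games?}
\end{center}

\paragraph{Contributions.} We show that, with $c$ controllers and discount factor $\gamma$, convergence is guaranteed if and only if $(c-1)\gamma\le1$. In particular, all two-player identical-interest MGs have the FPP, and some three-player ones do not. The proof has three parts: 1) an averaging inequality, which bounds the new disagreement by $(c-1)\gamma$ times the old; 2) a proof that vanishing disagreement implies convergence, however slowly it vanishes; 3) a family of games in which the inequality is nearly tight and the disagreement sustains itself. The second part also removes two hypotheses from the single-controller theorem. Square-summable step sizes are not needed, and all limit points are equilibria without any countability assumption.

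\subsection{Related work}

\paragraph{Fictitious-play dynamics/property.} Fictitious play goes back to \citet{Br51}. It converges in zero-sum \citep{Ro51} and identical-interest games \citep{MS96}, and it can cycle in general \citep{Sh64}. For zero-sum MGs, convergent versions are due to \citet{LPX} and \citet{SPO}. \citet{BLa,BLb} prove convergence in general identical-interest MGs for dynamics whose continuation payoffs evaluate the common empirical profile, so that the players do not generate disagreement. We use the idea, from \citet{BLa} and \citet{SZO}, of showing that the value estimates are asymptotically nondecreasing. The error terms in \citep{SZO} are summable and ours need not be. We handle them by a semi-algebraic argument, in the spirit of the Sard-type conditions of \citet{BHS} and the stratification methods of \citet{DDKL}.

\paragraph{Independent learning in MGs.} Actor-critic dynamics have been analyzed in Markov potential games by \citet{MWPS}. Recently, \citet{DAS} gave a payoff-based dynamic that reaches approximate equilibria in both zero-sum and identical-interest MGs, with no restriction on the controllers. Its slow critic evaluates the player's current mixed strategy rather than her best response. Our counterexample shows that guarantees of this generality cannot hold for the greedy update.

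\paragraph{MGs with few controllers.} The closest work is \citep{SZO}, whose dynamic we study without modification. \citet{Sa22} treats \emph{turn-based controllers}, where each state has its own single controller, for a different dynamic based on smoothed responses and finite-horizon epochs. Both papers rely on the stage games being strategically equivalent to identical-interest games. That equivalence is lost once two players control the same state.

\subsection{Organization}
The games are defined in \S\ref{sec:games} and the dynamic in \S\ref{sec:fp}. The results and the main arguments are in \S\ref{sec:results}, and \S\ref{sec:conclusion} lists open questions. The appendices contain the remaining proofs.

\section{Markov Games with Multiple Controllers}\label{sec:games}

An $n$-player identical-interest MG is a tuple $\langle S,A,r,p,\gamma\rangle$. The state set $S$ and the set $A=\prod_{i\in[n]}A^i$ of action profiles are finite. At state $s$ the profile $a$ gives every player the stage-payoff $r(s,a)$, and the next state has distribution $p(\cdot|s,a)$. Payoffs are discounted by $\gamma\in[0,1)$.

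Player $i$ \emph{controls} state $s$ if $p(\cdot|s,a)$ depends on $a^i$. She is a \emph{controller} if she controls some state. We write $C$ for the set of controllers and $c=|C|$. All $n$ players may affect the stage-payoffs.

Functions on $A$ are extended multilinearly to mixed profiles, $\|\cdot\|$ is the maximum norm, and $(Pv)(s,a):=\sum_{s'}p(s'|s,a)v(s')$. A stationary profile $\pi$ assigns a mixed action $\pi^i(s)$ to each player and state. Its value function $u^\pi$ and its $Q$-function $Q^\pi$ form the unique solution of
\begin{equation}\label{eq:Qpi}
Q^\pi=r+\gamma Pu^\pi,\qquad u^\pi(s)=Q^\pi(s,\pi(s)).
\end{equation}

\begin{definition}[Stationary Nash equilibrium]
A stationary profile $\pi$ is an NE if $u^\pi(s)\ge u^{(\tilde\pi^i,\pi^{-i})}(s)$ for every state $s$, player $i$, and stationary strategy $\tilde\pi^i$.
\end{definition}

By Bellman's optimality principle, $\pi$ is an NE if and only if each $\pi(s)$ is an equilibrium of the \emph{stage game} with common payoff $Q^\pi(s,\cdot)$.

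\section{Fictitious Play in Markov Games}\label{sec:fp}

We recall the dynamic of \citet{SZO}. At stage $k$, the opponents of player $i$ hold a belief $\pi^i_k$ about her strategy, and she holds her own estimate $Q^i_k:S\times A\to\R$. At every state she computes
\[
v^i_k(s):=\max_{a^i\in A^i}Q^i_k(s,a^i,\pi^{-i}_k(s))
\]
and plays a maximizer $a^i_k(s)$. With step sizes $\alpha_k,\beta_k\in(0,1)$, the updates are
\begin{subequations}\label{eq:fp}
\begin{align}
\pi^i_{k+1}(s)&=\pi^i_k(s)+\alpha_k\big(a^i_k(s)-\pi^i_k(s)\big),\\
Q^i_{k+1}&=Q^i_k+\beta_k\big(r+\gamma Pv^i_k-Q^i_k\big).\label{eq:fpQ}
\end{align}
\end{subequations}
The estimates are bounded by $\max\{\|Q^i_0\|,\|r\|/(1-\gamma)\}$. By the \emph{standard initialization} we mean uniform beliefs and $Q^i_0=0$, with ties always broken toward the action with the smallest label.

Put $\rho_k:=\beta_k/\alpha_k$. We use the following conditions:
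\begin{itemize}
\item[(i)] Vanishing rates: $\alpha_k\to0$.
\item[(ii)] Slow decay: $\sum_k\beta_k=\infty$.
\item[(iii)] Two timescales: $\rho_k\to0$.
\item[(iv)] Regular ratio: $\sum_k|\rho_{k+1}-\rho_k|<\infty$.
\end{itemize}
Conditions (i)--(iii) are assumed throughout. They imply $\beta_k\to0$ and $\sum_k\alpha_k=\infty$.

\begin{remark}[Comparison of step-size conditions]
\citet{SZO} assume (i)--(iii) together with $\sum_k\alpha_k^2<\infty$ and $\beta_k\le\alpha_k$. Condition (iv) holds whenever $\rho_k$ is eventually monotone, which covers the usual polynomial and logarithmic choices.
\end{remark}

\section{Convergence Results and Proofs}\label{sec:results}

\begin{theorem}\label{thm:conv}
Consider an identical-interest MG with $c$ controllers, and step sizes satisfying (i)--(iii). Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $(c-1)\gamma\le1$, and the step sizes satisfy (iv);
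\item[(b)] every state is controlled by at most one player;
\item[(c)] $n=2$.
\end{itemize}
Then, for any initial beliefs, initial estimates, and tie-breaking, there is $Q_*$ such that $Q^i_k\to Q_*$ for all $i$. Every limit point $\pi_*$ of $(\pi_k)$ is an NE with $Q^{\pi_*}=Q_*$. If each stage game $Q_*(s,\cdot)$ has at most countably many equilibria, then $\pi_k$ converges.
\end{theorem}

Case (b) contains the identical-interest part of the main theorem of \citet{SZO}. The next result shows that the bound in (a) cannot be improved.

\begin{theorem}\label{thm:counter}
Let $n\ge c\ge3$ and $1/(c-1)<\gamma<1$, and fix any step sizes satisfying (i)--(iv). There is an $n$-player identical-interest MG with $c$ controllers and discount factor $\gamma$ in which, under the standard initialization, no limit point of $(\pi_k)$ is an NE.
\end{theorem}

\begin{corollary}
Fix $n\ge c\ge1$, $\gamma\in[0,1)$, and step sizes satisfying (i)--(iv). The beliefs approach the set of NE in every $n$-player identical-interest MG with $c$ controllers and discount factor $\gamma$ if and only if $(c-1)\gamma\le1$.
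\end{corollary}

\subsection{Proof of Theorem \ref{thm:conv}}

We first show that convergence follows once all players act as if they shared one player's estimate. We then verify this in each of the three cases.

When a state is fixed, we omit it from the notation. For $f:A\to\R$, put $\partial^l_kf:=f(a^l_k,\pi^{-l}_k)-f(\pi_k)$. Call a sequence $f_k:A\to\R$ \emph{slow} if it is bounded and $\|f_{k+1}-f_k\|=O(\beta_k)$. For a slow sequence, multilinearity gives
\begin{equation}\label{eq:product}
f_{k+1}(\pi_{k+1})-f_k(\pi_k)=\alpha_k\Big(\sum_{l\in[n]}\partial^l_kf_k+o(1)\Big).
\end{equation}
A slow sequence $(q_k)$ is a \emph{potential} at the given state if
\[
\max_{a^i}q_k(a^i,\pi^{-i}_k)-q_k(a^i_k,\pi^{-i}_k)\to0\qquad\text{for every }i.
\]
Its value and its equilibrium gap are
\[
u_k:=q_k(\pi_k),\qquad G_k:=\sum_{i\in[n]}\Big(\max_{a^i}q_k(a^i,\pi^{-i}_k)-u_k\Big)\ge0.
\]

Let $\tau_k:=\sum_{j<k}\beta_j$ denote the slow time. The following lemma says that the value cannot fall faster than the payoffs do, and that little slow time is spent away from equilibrium. It is proved in Appendix \ref{app:potential}.

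\begin{lemma}\label{lem:potential}
Let $(q_k)$ be a potential and let $T>0$. In (1) and (2), the terms $o(1)$ vanish as $k\to\infty$, uniformly over $l\ge k$ with $\tau_l-\tau_k\le T$.
\begin{enumerate}
\item[(1)] If $\mu\ge0$ and $q_{j+1}-q_j\ge-\mu\beta_j$ entrywise for all large $j$, then $u_l-u_k\ge-\mu(\tau_l-\tau_k)-o(1)$.
\item[(2)] $\sum_{j=k}^{l-1}\beta_jG_j=o(1)$.
\item[(3)] If $q_k$ converges, then $u_k$ converges and $G_k\to0$.
\end{enumerate}
\end{lemma}

Appendix \ref{app:aligned} derives the following criterion from this lemma.

\begin{proposition}\label{prop:aligned}
Suppose that, for some player $i_0$, the sequence $Q^{i_0}_k(s,\cdot)$ is a potential at every state $s$. Then all conclusions of Theorem \ref{thm:conv} hold.
\end{proposition}

For a bounded sequence $(f_k)$, define its running average by $\avg f_0=0$ and $\avg f_{k+1}=(1-\beta_k)\avg f_k+\beta_kf_k$. By (ii), $\limsup\avg f_k\le\limsup f_k$. Put $w^i_k:=\avg{v^i}_k$ and $R^i_k:=r+\gamma Pw^i_k$. Then \eqref{eq:fpQ} gives
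\[
Q^i_k-R^i_k=\prod_{j<k}(1-\beta_j)\,(Q^i_0-r)\to0.
\]
The difference $R^i_k-R^j_k=\gamma P(w^i_k-w^j_k)$ depends, at each state, only on the actions of the players who control that state. Hence the hypothesis of Proposition \ref{prop:aligned} holds, with $i_0$ any controller, as soon as
\begin{equation}\label{eq:agree}
N:=\limsup_{k\to\infty}\ \max_{i,j\in C}\|w^i_k-w^j_k\|=0.
\end{equation}
If there is no controller, it holds with any $i_0$. It remains to prove \eqref{eq:agree}. Condition (iv) enters only through the next lemma.

\begin{lemma}\label{lem:average}
Let $|F_k|\le L$, $e_K=0$, and $e_{k+1}=(1-\beta_k)e_k+\beta_k(F_{k+1}-F_k)/\alpha_k$ for $k\ge K$. Then
\[
|e_k|\le L\delta_K,\qquad\text{where }\ \delta_K:=2\sup_{j\ge K}\rho_j+\sum_{j\ge K}|\rho_{j+1}-\rho_j|.
\]
In particular, under (iv), the running average of $(F_{k+1}-F_k)/\alpha_k$ tends to zero.
\end{lemma}

\begin{proof}
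The sequence $e'_k:=e_k-\rho_kF_k$ satisfies
\[
e'_{k+1}=(1-\beta_k)e'_k-\beta_k\rho_kF_k+(\rho_k-\rho_{k+1})F_{k+1}.
\]
By induction, $|e'_k|\le L\big(\sup_{j\ge K}\rho_j+\sum_{K\le j<k}|\rho_{j+1}-\rho_j|\big)$, which gives the bound. The last claim follows because $\delta_K\to0$ and the weight of the first $K$ terms in a running average vanishes.
\end{proof}

\paragraph{Case (a).} We may assume $c\ge2$, since otherwise (b) applies. Fix a state and two distinct controllers $i,j$. Every player $l$ satisfies $v^l_k=R^l_k(\pi_k)+\partial^l_kR^l_k+o(1)$ and $\partial^l_kR^l_k\ge-o(1)$. Therefore
\[
v^i_k-v^j_k\le(R^i_k-R^j_k)(\pi_k)+\sum_{l\in[n]}\partial^l_kR^l_k+o(1).
\]
Define
\[
\Phi_k:=\frac1c\Big(\sum_{l\in C}R^l_k-R^i_k+R^j_k\Big),\qquad H^l_k:=R^l_k-\Phi_k.
\]
Then $\sum_{l\in C}H^l_k=R^i_k-R^j_k$, and $\partial^l_kH^l_k=0$ for $l\notin C$. Substituting, we obtain the key inequality
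\begin{equation}\label{eq:key}
\boxed{\,v^i_k-v^j_k\le\sum_{l\in[n]}\partial^l_k\Phi_k+\sum_{l\in C}H^l_k(a^l_k,\pi^{-l}_k)+o(1).\,}
\end{equation}
The running average of the first sum tends to zero, by \eqref{eq:product} and Lemma \ref{lem:average}.

For the second sum, write $cH^l_k=\sum_{l'\in C}(R^l_k-R^{l'}_k)+R^i_k-R^j_k$. After cancellation this is a sum of $b_l$ differences between controllers' estimates, where $b_i=c$, $b_j=c-2$, and $b_l=c-1$ for the other controllers. Hence, entrywise,
\begin{equation}\label{eq:Hbound}
H^l_k\le\frac{b_l}{c}\gamma N+o(1),\qquad\text{with }\ \sum_{l\in C}\frac{b_l}{c}=c-1.
\end{equation}
This already gives $N\le(c-1)\gamma N$.

To include the case $(c-1)\gamma=1$, we use that the distributions $(a^l_k,\pi^{-l}_k)$ overlap. Define $\chi_k\in\R^A$ by $\chi_0=0$ and $\chi_{k+1}(a)=(1-\alpha_k)\chi_k(a)+\alpha_k\one\{a=a_k\}$. Then $\pi^l_k(a^l)\ge\chi_k(a)$ for all $l$ and $a$. So each of these distributions gives the realized profile $a_k$ probability at least $\omega_k:=\chi_k(a_k)^{n-1}$. Since $\sum_{l\in C}H^l_k(a_k)\le\gamma N+o(1)$, \eqref{eq:Hbound} yields
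\[
\sum_{l\in C}H^l_k(a^l_k,\pi^{-l}_k)\le\gamma N\big((1-\omega_k)(c-1)+\omega_k\big)+o(1).
\]
The sequence $F_k:=\sum_a\chi_k(a)^n$ satisfies $F_{k+1}-F_k=n\alpha_k(\omega_k-F_k+O(\alpha_k))$. Also $\liminf F_k\ge|A|^{1-n}$, by convexity and because $\sum_a\chi_k(a)\to1$. Lemma \ref{lem:average} therefore gives $\liminf\avg\omega_k\ge|A|^{1-n}$. Averaging \eqref{eq:key} and maximizing over the state and the ordered pair $(i,j)$, we obtain
\[
N\le\gamma\big((c-1)-(c-2)|A|^{1-n}\big)N.
\]
The factor on the right is less than one, both for $c=2$ and for $c\ge3$. Hence $N=0$.

\paragraph{Case (b).} At a given state, the estimate of the player who controls it (of any player, if none does) is a potential. Let $G_k$ be its gap. Lemma \ref{lem:potential}(2) gives $\limsup\avg G_k\le e^{-T}\sup_kG_k$ for every $T$, so $\avg G_k\to0$. Every player $l$ satisfies $0\le v^l_k-Q^l_k(\pi_k)\le G_k+o(1)$. Thus
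\[
|v^i_k-v^j_k|\le\gamma\|w^i_k-w^j_k\|+G_k+o(1).
\]
Averaging gives $N\le\gamma N$, so $N=0$.

\paragraph{Case (c).} It suffices to show that, at every state,
\begin{equation}\label{eq:two}
|v^1_k-v^2_k|\le\|Q^1_k-Q^2_k\|+o(1),
\end{equation}
since this again gives $N\le\gamma N$. We use the envelope identity of continuous-time fictitious play \citep{Ha98}, which also underlies the zero-sum analysis of \citet{SPO}.

Fix $T>0$ and any sequence $k_\nu\to\infty$. Let stage $k$ last $\alpha_k$ time units, place stage $k_\nu$ at time $0$, and interpolate the beliefs linearly. Along a subsequence, on $[-T,0]$, the beliefs converge uniformly to Lipschitz paths $x^i$ and the actions converge weakly to mixed actions $b^i(t)$. By (iii), the estimates at this state converge uniformly to payoffs $q^i$ that do not depend on time. In the limit, $\dot x^i=b^i-x^i$. Moreover, $b^i(t)$ is a best response to $x^{-i}(t)$ for almost every $t$, because the integrated regret is zero and passes to the limit.

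The function $V^1(t):=\max_{a^1}q^1(a^1,x^2(t))$ is Lipschitz. For almost every $t$, the map $t'\mapsto V^1(t')-q^1(b^1(t),x^2(t'))$ is differentiable at $t$ and has a minimum there. Hence $\dot V^1=q^1(b^1,b^2)-V^1$. In the same way, $\dot V^2=q^2(b^1,b^2)-V^2$. Subtracting and integrating gives $|V^1(0)-V^2(0)|\le\|q^1-q^2\|+O(e^{-T})$. As $T$ and $(k_\nu)$ are arbitrary, \eqref{eq:two} follows. This proves Theorem \ref{thm:conv}. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:counter}}\label{sec:counter}

We take $n=c$; further players can be added with one action each. Put $m:=c-1$, fix $\gamma_0\in(1/m,\gamma)$, and define
\[
\kappa:=m\gamma_0-1>0,\qquad\eps:=\tfrac12\kappa4^{-m},\qquad B:=m(1-\gamma_0)+\eps.
\]
Let $h>0$ be small, and let $M\in[h^{-3},2h^{-3}]$ be a multiple of $8$.

\paragraph{The core game.} The states are $s_1,\dots,s_c$, and the discount factor is $\gamma_0$. The actions are the points $0,\dots,M-1$ of a cycle, with cyclic distance $d$. At state $s_j$, player $j$ is the \emph{host} and the other $m$ players are \emph{guests}. Guest $l$ is \emph{ahead} if $(a^l-a^i)\bmod M\in\{1,\dots,M/2-1\}$ for every $i\ne l$. At most one guest is ahead. The next state is $s_l$ if guest $l$ is ahead, and $s_j$ if no guest is. The stage-payoff is
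\begin{align}
r(s_j,a):={}&-\one\{\text{some guest is ahead}\}-h^2\sum_{l\ne j}d(a^j,a^l)\nonumber\\
&-\frac1{m-1}\sum_{\{l,l'\}}\Big(B\,\one\{a^l=a^{l'}\}+\eps h\,d(a^l,a^{l'})\Big),\label{eq:reward}
\end{align}
where the last sum runs over unordered pairs of distinct guests.

The idea is as follows. Suppose that every player values moving to her own state $\theta$ more than moving to any other. A guest who stays behind loses about $(m-1)/m$, because some other guest is then likely to be ahead. By going ahead she loses $1-\theta$. So when $m\theta>1$ everyone wants to be in front, and the players march around the cycle. At the front the host expects $\theta$ and each guest expects $\theta-1$. After discounting, this difference reproduces $\theta=\gamma_0$, and indeed $m\gamma_0>1$. The other terms of \eqref{eq:reward} slow the march down, so that the beliefs stay on a short arc.

The march needs an initial disagreement. The next lemma creates one from the standard initialization. It is proved in Appendix \ref{app:steer}.

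\begin{lemma}\label{lem:steer}
Let $K\ge2$, and let $\hat Q^i_k$, for $2\le k\le K$ and $i\in[c]$, be arbitrary functions of the core states and action profiles. One can add states to the core game and modify its transitions to obtain an identical-interest MG with discount factor $\gamma$ that has the following properties under the standard initialization.
\begin{enumerate}
\item[(1)] On the core states, and up to additive constants depending only on $(i,k)$, we have $Q^i_1=\beta_0r$ and $Q^i_k=\hat Q^i_k$ for $2\le k\le K$. From stage $K$ on, the estimates follow the update \eqref{eq:fpQ} of the core game, again up to such constants.
\item[(2)] For every limit point $\bar\pi$ of the beliefs, $Q^{\bar\pi}$ agrees on the core states with the $Q$-function of $\bar\pi$ in the core game.
\end{enumerate}
\end{lemma}

The last ingredient is that the march never stops. It is proved in Appendix \ref{app:march}.

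\begin{lemma}\label{lem:march}
For sufficiently small $h$, one can choose $K$ and $\hat Q^i_k$ in Lemma \ref{lem:steer} so that the following hold for all $k\ge K$. The belief about the host is the same at all core states. The belief about a guest is the same for all guests and all core states. Moreover,
\begin{equation}\label{eq:gain}
\max_{a^j}r(s_j,a^j,\pi^{-j}_k(s_j))-r(s_j,\pi_k(s_j))\ge\tfrac12\qquad\text{for every }j.
\end{equation}
\end{lemma}

Let $\bar\pi$ be a limit point of these beliefs. By symmetry, it earns the same expected stage-payoff at all core states, so its value function in the core game is constant. By Lemma \ref{lem:steer}(2), $Q^{\bar\pi}(s_j,\cdot)$ equals $r(s_j,\cdot)$ plus a constant. By \eqref{eq:gain}, the host gains at least $1/2$ by deviating in this stage game. Hence $\bar\pi$ is not an NE. \hfill$\square$

\section{Discussions and Conclusions}\label{sec:conclusion}

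Independent greedy $Q$-updates create disagreement among players with identical interests. Each controller beyond the first can add one multiple of $\gamma$ to the factor by which this disagreement is reproduced, and convergence is guaranteed exactly when the total does not exceed one. Several questions remain.
\begin{itemize}
\item \textbf{Irregular step sizes.} We do not know whether (iv) can be dropped from Theorem \ref{thm:conv}(a) when $n\ge3$ and some state has several controllers.
\item \textbf{Small or generic counterexamples.} The games in Theorem \ref{thm:counter} are large and depend on the step sizes, and the proof uses the exact symmetry of the guests. We have not shown that non-convergence persists on an open set of games.
\item \textbf{Asynchronous and model-free updates.} Our analysis, like that of \citet{SZO}, updates all states at every stage with known transitions. It is open whether the threshold is the same when only the visited state is updated.
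\end{itemize}

\appendix

\section{Proof of Lemma \ref{lem:potential}}\label{app:potential}

We use three standard facts about semi-algebraic sets \citep[Chapters 3, 6 and 7]{vdD}.
\begin{itemize}
\item A semi-algebraic subset of $\R^D\times\R$ with finite fibers over $\R^D$ is a finite union of graphs of semi-algebraic functions.
\item A semi-algebraic set-valued map with nonempty values has a semi-algebraic selection.
\item A semi-algebraic set has a finite partition into connected embedded $C^1$ manifolds that is compatible with finitely many given semi-algebraic subsets, and on whose pieces a given semi-algebraic map is $C^1$.
\end{itemize}
Call $z$ an \emph{equilibrium value} of $q:A\to\R$ if $z=q(x)$ for some equilibrium $x$ of the game with common payoff $q$. For $\eta>0$, let $\mathcal K_\eta:=\{f\in\R^A:\min_af(a)\ge\eta\|f\|\}$. This is a closed convex cone.

\begin{lemma}\label{lem:tame}
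(1) In an identical-interest MG, the set $\{u^\pi:\pi\text{ is an NE}\}$ is finite. In particular, every $q:A\to\R$ has finitely many equilibrium values.

(2) There is no family $(q^z)_{z\in I}$, indexed by a nondegenerate interval $I$, such that $z$ is an equilibrium value of $q^z$ and $q^z-q^{z'}\in\mathcal K_\eta$ whenever $z<z'$.
\end{lemma}

\begin{proof}
(1) Partition the semi-algebraic set of NE into finitely many connected $C^1$ manifolds on which all supports are constant. Along a $C^1$ curve in one of them, $\dot\pi^i(s)$ sums to zero and is supported on best responses. So $Q^\pi(s,\dot\pi^i(s),\pi^{-i}(s))=0$. Differentiating \eqref{eq:Qpi} gives $\|\dot u^\pi\|\le\gamma\|\dot u^\pi\|$, so $u^\pi$ is constant on each manifold. The second claim is the case of one state and $\gamma=0$.

(2) By (1) and the facts above, there are finitely many pairs $(W,\phi)$ with the following properties. The set $W\subset\R^A$ is an embedded $C^1$ manifold. The $C^1$ map $\phi$ assigns to each $q\in W$ an equilibrium of $q$, with supports independent of $q$. Every equilibrium value of every $q$ equals $q(\phi(q))$ for one of the pairs.

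Since $\phi(q)$ is an equilibrium with the same supports as $\phi(q')$, the expansion of $q(\phi(q'))-q(\phi(q))$ has no first-order term. Thus, as $q'\to q$ in $W$,
\begin{equation}\label{eq:envelope}
q'(\phi(q'))-q(\phi(q))=(q'-q)(\phi(q'))+O(\|q'-q\|^2).
\end{equation}
Suppose that the family exists. Then uncountably many $z$ satisfy $z=q^z(\phi(q^z))$ for the same pair. The corresponding $q^z$ are distinct, so one of them, $q^z$, is a limit of others, $q^{z'}$. Apply \eqref{eq:envelope} with $q=q^z$ and $q'=q^{z'}$ close to it. The left side is $z'-z$. By the cone condition, the right side is positive if $z'<z$ and negative if $z'>z$. This is a contradiction.
\end{proof}

We now prove Lemma \ref{lem:potential}. By \eqref{eq:product} and the definition of a potential,
\begin{equation}\label{eq:ascent}
u_{k+1}-u_k=\alpha_k(G_k+o(1)),\qquad|G_{k+1}-G_k|=O(\alpha_k).
\end{equation}
In particular, $G_k\to0$ along any sequence of stages at which $u_{k+1}<u_k$.

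\paragraph{Part (1).} If the claim fails, there are $\epsilon>0$ and stages $l_\nu>k_\nu\to\infty$ with $\tau_{l_\nu}-\tau_{k_\nu}\le T$ and
\[
u_{l_\nu}-u_{k_\nu}\le-\mu(\tau_{l_\nu}-\tau_{k_\nu})-2\epsilon.
\]
For $k_\nu\le k\le l_\nu$, put $\tilde q_k:=q_k+(\mu+\epsilon/T)(\tau_k-\tau_{k_\nu})$ and $\tilde u_k:=\tilde q_k(\pi_k)$. Then $\tilde u_{l_\nu}\le\tilde u_{k_\nu}-\epsilon$. All entries of $\tilde q_{k+1}-\tilde q_k$ lie between $\epsilon\beta_k/T$ and $O(\beta_k)$. So these increments lie in $\mathcal K_\eta$ for a fixed $\eta>0$.

Pass to a subsequence along which $\tilde u_{k_\nu}\to z_1$, and let $I:=[z_1-2\epsilon/3,\,z_1-\epsilon/3]$. For $z\in I$ and large $\nu$, let $k(\nu,z)$ be the first $k\ge k_\nu$ with $\tilde u_{k+1}<z$. At this stage $\tilde u_k=z+o(1)$. Also $u_{k+1}<u_k$, so $G_k=o(1)$.

Since $k(\nu,z)$ is nonincreasing in $z$, the entries of $z\mapsto\tilde q_{k(\nu,z)}$ are monotone, and they are uniformly bounded. By Helly's selection theorem, a subsequence converges at every $z\in I$ to some $q^z$. Taking a limit point of $\pi_{k(\nu,z)}$ shows that $z$ is an equilibrium value of $q^z$. Also $q^z-q^{z'}\in\mathcal K_\eta$ for $z<z'$. This contradicts Lemma \ref{lem:tame}(2).

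\paragraph{Part (2).} Fix $\epsilon>0$. By \eqref{eq:ascent}, there is $\delta>0$ such that every large $j$ with $G_j\ge\epsilon$ starts an interval $[j,j^+)$ with
\begin{equation}\label{eq:rise}
\delta\le\sum_{j\le j'<j^+}\alpha_{j'}\le2\delta,\qquad u_{j^+}-u_j\ge\epsilon\delta/4.
\end{equation}
By (iii), $\tau_{j^+}-\tau_j=o(1)$. Cover the stages $j\in[k,l)$ with $G_j\ge\epsilon$ greedily by disjoint intervals of this kind.

Part (1) holds with some $\mu$, because $(q_k)$ is slow. Suppose that the cover has at least $J$ intervals. Apply \eqref{eq:rise} to the first $J$ of them, and part (1) to the gaps between them. Then $u$ rises by at least $J\epsilon\delta/4-\mu T-J\cdot o(1)$. As $u$ is bounded, this is impossible for a large fixed $J$ and all large $k$. So the number of intervals is bounded, and $\sum_{j=k}^{l-1}\beta_jG_j\le\epsilon T+o(1)$. Let $\epsilon\to0$.

\paragraph{Part (3).} If $\liminf u_k<z<\limsup u_k$, then $u_{k+1}<z\le u_k$ infinitely often. Along these stages $u_k\to z$ and $G_k\to0$, so $z$ is an equilibrium value of $\lim q_k$. There are finitely many such values, so $u_k$ converges. Then \eqref{eq:rise} forces $G_k\to0$. \hfill$\square$

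\section{Proof of Proposition \ref{prop:aligned}}\label{app:aligned}

Write $Q_k:=Q^{i_0}_k$, $v_k:=v^{i_0}_k$, and $\Upsilon_k:=r+\gamma Pv_k-Q_k$, so that $Q_{k+1}=Q_k+\beta_k\Upsilon_k$. Let $u_k(s):=Q_k(s,\pi_k(s))$, and let $G_k$ be the sum of the gaps over all states. Then $0\le v_k-u_k\le G_k$.

\paragraph{Step 1: the estimates are asymptotically nondecreasing.} Let
\[
\bar\mu:=\limsup_{k\to\infty}\ \max\Big\{0,-\min_{s,a}\Upsilon_k(s,a)\Big\},
\]
and fix $\mu>\bar\mu$ and $T>0$. For large $l$, let $k$ be the first stage with $\tau_l-\tau_k\le T$. Put $\lambda_j:=\beta_j\prod_{j<j'<l}(1-\beta_{j'})$. Then
\[
Q_l=\Big(1-\sum_{j=k}^{l-1}\lambda_j\Big)Q_k+\sum_{j=k}^{l-1}\lambda_j(r+\gamma Pv_j).
\]
As $l\to\infty$, we have $\sum_j\lambda_j\to1-e^{-T}$ and $\sum_j\lambda_j(\tau_l-\tau_j)\to\int_0^Tte^{-t}\,dt\le1$.

By Lemma \ref{lem:potential}(2), replacing $v_j$ with $u_j$ changes the sum by $o(1)$. By Lemma \ref{lem:potential}(1), $u_j\le u_l+\mu(\tau_l-\tau_j)+o(1)$. Therefore
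\[
Q_l\le r+\gamma Pu_l+\gamma\mu+O(e^{-T})+o(1).
\]
Since $v_l\ge u_l$, letting $T\to\infty$ and $\mu\downarrow\bar\mu$ gives $\bar\mu\le\gamma\bar\mu$. Hence $\bar\mu=0$.

\paragraph{Step 2: the estimates converge.} Let $\mathcal Q$ be the set of $Q$-functions of NE, which is finite by Lemma \ref{lem:tame}(1). Write $\Sigma(Q):=\sum_{s,a}Q(s,a)$. Split the stages into consecutive blocks $[k_\nu,k_{\nu+1})$ of slow length between $1$ and $2$, and put
\[
E_\nu:=\sum_{k_\nu\le j<k_{\nu+1}}\beta_j(\|\Upsilon_j\|+G_j).
\]
Step 1 and Lemma \ref{lem:potential}(2) give
\begin{equation}\label{eq:block}
\Sigma(Q_{k_{\nu+1}})-\Sigma(Q_{k_\nu})\ge E_\nu-o(1).
\end{equation}
Consider any sequence of blocks along which $E_\nu\to0$. Within these blocks, $Q_k$ varies by $o(1)$. Each of them contains a stage $j$ with $\|\Upsilon_j\|+G_j=o(1)$, and every limit point of such $(Q_j,\pi_j)$ consists of an NE and its $Q$-function. So $Q_k$ is within $o(1)$ of $\mathcal Q$ throughout these blocks.

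If $\Sigma(Q_{k_\nu})$ crosses a level $z$ downward infinitely often, then $E_\nu\to0$ along the crossings by \eqref{eq:block}. Hence $z$ belongs to the finite set $\Sigma(\mathcal Q)$. It follows that $\Sigma(Q_{k_\nu})$ converges. By \eqref{eq:block} again, $E_\nu\to0$ along all blocks, so $Q_k$ approaches $\mathcal Q$. Since $\mathcal Q$ is finite and the increments vanish, $Q_k$ converges to some $Q_*$.

\paragraph{Step 3: the limit.} By Lemma \ref{lem:potential}(3), $u_k$ converges to some $u_*$ and $G_k\to0$. Hence $v_k\to u_*$, and \eqref{eq:fpQ} gives $Q_*=r+\gamma Pu_*$. For any limit point $\pi_*$, each $\pi_*(s)$ is an equilibrium of $Q_*(s,\cdot)$ with value $u_*(s)$. So $Q^{\pi_*}=Q_*$ and $\pi_*$ is an NE.

For any player $i$, we have $\|v^i_k-v_k\|\le\|Q^i_k-Q_k\|+G_k$. Thus $\limsup\|Q^i_k-Q_k\|\le\gamma\limsup\|Q^i_k-Q_k\|$, and $Q^i_k\to Q_*$. Finally, the limit set of $(\pi_k)$ is connected because $\alpha_k\to0$. If it is countable, it is a single point. \hfill$\square$

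\section{Proof of Lemma \ref{lem:steer}}\label{app:steer}

Add an absorbing state with zero payoff. Its value estimates are always zero. We also add \emph{input states}, each of which leads directly to the absorbing state. At an input state, $Q^i_k$ is the stage-payoff multiplied by $\lambda_k:=1-\prod_{j<k}(1-\beta_j)$.

At an input state, action $0$ means \emph{exit}, action $1$ means \emph{bid}, and all other actions mean \emph{wait}. The payoff is $0$ if somebody exits. Otherwise it is $\psi^i$ if player $i$ is the only bidder, $-1$ if there are several bidders, and $-H$ if there is none.

At stage $0$ all actions are tied, so everybody exits. Suppose that everybody bids at stages $1,\dots,k-1$. Let $p_k>0$ be the believed probability that all opponents wait. Let $p_k\varrho_k$ be the believed probability that none of them exits and at least one bids. Then $\varrho_k$ is strictly increasing in $k$, and bidding has expected payoff $p_k(\psi^i-\varrho_k)$.

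Fix $J\in\{1,\dots,K-1\}$ and $\psi\in(\varrho_J,\varrho_{J+1})^c$. Take $H$ so large that waiting has negative expected payoff at all stages up to $J+1$. Then everybody bids at stages $1,\dots,J$ and exits at stage $J+1$. When everybody exits, the expected payoffs of bidding and waiting are multiplied by a positive factor. So everybody exits forever after. The value estimates at this state are therefore
\[
v^i_k=\lambda_kp_k(\psi^i-\varrho_k)\quad\text{for }1\le k\le J,\qquad v^i_k=0\quad\text{otherwise}.
\]
As $J$ and $\psi$ vary, the arrays $(v^i_k)_{i\in[c],\,1\le k<K}$ span $\R^{c(K-1)}$. Indeed, varying $\psi$ changes the entries with $k=J$ in any direction and leaves the later ones at zero. So the convex cone $\mathcal C$ generated by these arrays has nonempty interior. Multiplying the payoffs of an input state by a positive number does not change the play. Hence every element of $\mathcal C$ is the expected value array of some lottery over finitely many input states.

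From a core pair $(s,a)$, follow the core transition with probability $\gamma_0/\gamma$. Otherwise, draw an input state from a lottery that depends on $(s,a)$. On the core states, the update becomes
\[
Q^i_{k+1}=Q^i_k+\beta_k\big(r+\gamma_0Pv^i_k+\xi^i_k-Q^i_k\big),
\]
where $P$ refers to the core game. Here $\xi^i_k=0$ for $k=0$ and for $k\ge K$, and each array $\xi(s,a)\in\mathcal C$ can be chosen freely.

Solve this recursion successively for the arrays $\hat\xi(s,a)$ that produce $\hat Q^i_2,\dots,\hat Q^i_K$ from $Q^i_1=\beta_0r$. Since $\mathcal C$ is a cone with nonempty interior, there is one array $\zeta$ such that $\hat\xi(s,a)+\zeta\in\mathcal C$ for all $(s,a)$. Take $\xi(s,a):=\hat\xi(s,a)+\zeta$. The term $\zeta$ adds to $Q^i_k$ only a constant depending on $(i,k)$, and so does not affect the play. This proves (1).

Under a limit point of the beliefs, everybody exits at the input states. All added states then have value zero, which proves (2). \hfill$\square$

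\section{Proof of Lemma \ref{lem:march}}\label{app:march}

In this appendix, the constants in $O(\cdot)$ depend only on $m$ and $\gamma_0$, and $h$ is sufficiently small in terms of them.

\paragraph{Starting the march.} Let stage $k$ occupy the time interval $[t_k,t_{k+1})$, where $t_k:=-\sum_{j<k}\log(1-\alpha_j)$. The belief at time $t$ then weights the action played at an earlier time $t'$ with density $e^{-(t-t')}$. Choose $K_0\ge2$ such that $\delta_{K_0}\le h^3$ and $t_{k+1}-t_k\le h^3$ for all $k\ge K_0$.

Any action can be prescribed at a stage $2\le k<K$ by taking $\hat Q^i_k$ to be its indicator. Prescribe action $0$ for $2\le k<K_0$. From stage $K_0$ on, prescribe $\lfloor(t_k-t_{K_0})/h\rfloor\bmod M$ to all players. Do so up to and including the first stage at which this floor equals $M$, and let $K$ be the next stage. Finally, choose $\hat Q^i_K$ of the form
\begin{equation}\label{eq:form}
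Q^i_k(s_j,a)=r(s_j,a)+\theta_k\,\one\{\text{the next core state is }s_i\},
\end{equation}
with $\theta_K=\gamma_0$. We ignore additive constants depending only on $(i,k)$.

The core game, the initialization, and the tie-breaking rule are symmetric. So at every stage all guests at all core states play the same action, and so do all hosts. Let $x$ be the belief about a host and $y$ the belief about a guest. Let $V^{\mathrm h}_k$ and $V^{\mathrm g}_k$ be their best-response values under \eqref{eq:form}. The update preserves the form \eqref{eq:form}, with
\begin{equation}\label{eq:theta}
\theta_{k+1}=(1-\beta_k)\theta_k+\beta_k\gamma_0(V^{\mathrm h}_k-V^{\mathrm g}_k).
\end{equation}

\paragraph{The induction hypothesis.} From stage $K_0$ on, we unroll the cycle and record actions as integers, called \emph{sites}. The weight of the initial beliefs and of all earlier stages is assigned to site $-1$. Let $T_z$ be the first time at which the guests play site $z$, and call $[T_z,T_{z+1})$ \emph{phase} $z$. Phase $z$ is \emph{regular} if
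\begin{itemize}
\item its length differs from $h$ by at most $h^{3/2}$;
\item only the sites $z-1$ and $z$ are played in it;
\item each player spends time at most $h^{3/2}$ of it at site $z-1$.
\end{itemize}
The prescribed phases $0,\dots,M-1$ are regular.

At a stage $k\ge K$, let $\ell\ge M$ be the phase containing stage $k-1$, and put $\sigma:=t_k-T_\ell$. We prove the following by induction on $k$: $|\theta_k-\gamma_0|\le h^{2/3}$; all phases before $\ell$ are regular; and the elapsed part of phase $\ell$ has $\sigma\le h+h^{3/2}$ and satisfies the last two conditions of regularity. This holds at $k=K$. Assume it up to stage $k$, and write $\theta:=\theta_k$.

\paragraph{Step 1: the beliefs.} Let $x_z,y_z$ be the weights of site $z$, and let $X_z,Y_z$ be the weights of all sites up to $z$. Put $E_z:=e^{-(t_k-T_{z+1})}$. For $0\le z\le\ell-1$, the hypothesis gives
\begin{equation}\label{eq:shape}
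X_z,\,Y_z=E_z+O(h^{3/2}),\qquad x_z,\,y_z=hE_z+O(h^{3/2}).
\end{equation}
Also $x_\ell,y_\ell=O(h)$, and no weight lies beyond $\ell$.

Moreover, $X_z,Y_z\le e^{-(\ell-z-2)h/2}$. So the mean distance from $\ell$ is $O(1/h)$ under both beliefs. The sites up to $\ell-M/8$ have total weight $O(e^{-hM/16})$, and ignoring them changes any expected payoff by $O(h^3)$. On the remaining sites, together with any site within $M/4$ of $\ell$, the cyclic order and distance agree with those of the integers.

\paragraph{Step 2: the candidate best responses.} Extend $d$ bilinearly to beliefs, and put $Z:=B\sum_zy_z^2+\eps h\,d(y,y)$. For $|z-\ell|\le M/4$, the expected payoffs of the host and of a guest from site $z$ are, up to $O(h^3)$,
\begin{align*}
\fh(z)={}&\theta-(1+\theta)m\sum_{z'>z}y_{z'}Y_{z'-1}^{m-1}-\frac m2Z-mh^2d(z,y),\\
\fg(z)={}&-(1-\theta)X_{z-1}Y_{z-1}^{m-1}-(m-1)\sum_{z'>z}y_{z'}X_{z'-1}Y_{z'-1}^{m-2}-By_z-\eps h\,d(z,y)\\
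&-\frac{m-2}2Z-h^2\big(d(z,x)+(m-1)d(x,y)\big).
\end{align*}
Both are $O(1)$ at $z=\ell$. An action at cyclic distance more than $M/4$ from $\ell$ has expected payoff at most $O(1)-h^2M/9$, so it is never a best response.

For the host,
\[
\fh(z+1)-\fh(z)=m\big((1+\theta)y_{z+1}Y_z^{m-1}-h^2(2Y_z-1)\big)+O(h^3).
\]
This is negative for $z\ge\ell$. For $z\le\ell-2$ it is positive: the second term ensures this if $Y_z\le1/4$, and otherwise $y_{z+1}\ge h/5$ by \eqref{eq:shape}. For $z=\ell-1$ it is positive if $y_\ell\ge3h^2$. Thus
\begin{equation}\label{eq:host}
\text{the host plays $\ell-1$ or $\ell$, and plays $\ell$ whenever $y_\ell\ge3h^2$.}
\end{equation}

For a guest, $\Gamma(z):=\fg(z+1)-\fg(z)$ satisfies
\begin{align*}
\Gamma(z)={}&-(1-\theta)\big(X_zY_z^{m-1}-X_{z-1}Y_{z-1}^{m-1}\big)+(m-1)y_{z+1}X_zY_z^{m-2}\\
&+B(y_z-y_{z+1})-\eps h(2Y_z-1)+O(h^2).
\end{align*}
For $z\ge\ell+1$ this equals $-\eps h+O(h^2)<0$. For $z\le\ell-2$, \eqref{eq:shape} gives
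\[
\Gamma(z)=h\big(\kappa E_z^m-\eps(2E_z-1)\big)+O(h^{3/2})>0.
\]
Here we used that $\kappa E^m-\eps(2E-1)\ge\eps/2$ on $[0,1]$, as one sees by treating $E\le1/4$ and $E\ge1/4$ separately. So the guests play $\ell-1$, $\ell$, or $\ell+1$.

For $z\in\{\ell-1,\ell\}$, the cumulative weights in $\Gamma(z)$ are $1-O(h)$. Using $|\theta-\gamma_0|\le h^{2/3}$ and the definition of $B$, we obtain
\begin{equation}\label{eq:local}
\Gamma(z)=(1-\gamma_0)(y_z-x_z)+\eps(y_z-h)+(\kappa-\eps)y_{z+1}+O(h^{5/3}).
\end{equation}

\paragraph{Step 3: the current phase.} Let $\sigma_x$ and $\sigma_y$ be the times that the host and the guests have spent at site $\ell-1$ during phase $\ell$. Up to $O(h^2)$, we have $x_\ell=\sigma-\sigma_x$ and $y_\ell=\sigma-\sigma_y$. To the same accuracy, $x_{\ell-1}$ and $y_{\ell-1}$ have increased by $\sigma_x$ and $\sigma_y$ since time $T_\ell$. By \eqref{eq:host}, the host plays $\ell-1$ only while $\sigma-\sigma_y=O(h^2)$. Hence
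\begin{equation}\label{eq:lag}
\sigma_x\le\sigma_y+O(h^2).
\end{equation}

At time $T_\ell$ we had
\[
(1-\gamma_0)(y_{\ell-1}-x_{\ell-1})+\eps(y_{\ell-1}-h)\ge-O(h^{5/3}).
\]
For $\ell>M$ this follows from \eqref{eq:local} at that stage, because the guests chose site $\ell$. For $\ell=M$ it holds because both weights were $h+O(h^2)$. Combining it with \eqref{eq:local}, \eqref{eq:lag}, and $\kappa-\eps\ge\eps$ gives
\[
\Gamma(\ell-1)\ge(1-\gamma_0)(\sigma_y-\sigma_x)+\eps\sigma_y+(\kappa-\eps)(\sigma-\sigma_y)-O(h^{5/3})\ge\eps\sigma-O(h^{5/3}).
\]
This holds at all stages of the phase so far, so the guests play $\ell-1$ only while $\sigma=O(h^{5/3})$. Therefore $\sigma_y=O(h^{5/3})$, and then $\sigma_x=O(h^{5/3})$ by \eqref{eq:lag}. Now \eqref{eq:local} gives
\[
\Gamma(\ell)=\eps(\sigma-h)+O(h^{5/3}).
\]
So the guests stay below site $\ell+1$ until $\sigma=h-O(h^{5/3})$, and they move to it by $\sigma=h+O(h^{5/3})$. When they move, the host plays $\ell$, by \eqref{eq:host}. The constants here come only from the induction hypothesis and do not accumulate over phases. A stage lasts at most $h^3$, and $O(h^{5/3})<h^{3/2}$. So the conditions on the phases hold at stage $k+1$.

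\paragraph{Step 4: the disagreement.} In this step, write $y^{(k)}$ for the belief about a guest at stage $k$, and $b_k$ for the guests' action. Evaluating $\fh$ and $\fg$ at the best responses found in Step 2 gives
\[
V^{\mathrm h}_k-V^{\mathrm g}_k=1+\eps h\big(d(b_k,y^{(k)})-d(y^{(k)},y^{(k)})\big)+O(h).
\]
Put $F_k:=\frac12\eps h\,d(y^{(k)},y^{(k)})$, so that $|F_k|=O(hM)=O(h^{-2})$. By bilinearity, the middle term above equals $(F_{k+1}-F_k)/\alpha_k+O(\alpha_khM)$, and $\alpha_khM=O(h)$. The same identity holds at all stages from $K$ to $k$. Then \eqref{eq:theta}, $\theta_K=\gamma_0$, and Lemma \ref{lem:average} yield
\[
|\theta_{k+1}-\gamma_0|=O(h)+O(h^{-2}\delta_K)=O(h)\le h^{2/3}.
\]
This completes the induction.

\paragraph{Step 5: the host's gain.} Suppose that the host switches from the mixed action $x$ to site $\ell$. Then the probability that some guest is ahead drops to $O(h^3)$, and the distance term in \eqref{eq:reward} changes by $O(h)$. By \eqref{eq:shape} and $\max_zy_z=O(h)$, the gain in expected stage-payoff is
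\[
m\sum_zy_zX_{z-1}Y_{z-1}^{m-1}+O(h)=m\int_0^1t^m\,dt+O(h)=\frac m{m+1}+O(h).
\]
Since $m\ge2$, this is at least $1/2$ for small $h$, which proves \eqref{eq:gain}. \hfill$\square$

\end{document}
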